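\documentclass[11pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\po}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cv}{\lessdot}

\title{The number of abstract polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Hartley, abstract polytopes correspond to the conjugacy classes of semisparse subgroups of the universal string Coxeter group. Hubard and Toledo showed that from rank $4$ on these form a proper subclass of the sparse subgroups. In this paper we count them. We prove that for every $n\geq 4$ the number of abstract $n$-polytopes with at most $N$ flags is
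\[
\left(\frac{(1+o(1))\,M}{e^{3}(\log M)^{2}}\right)^{M},\qquad\text{where } M=\frac{N}{2^{n-2}}.
\]
We also describe the local structure of almost all polytopes, and we deduce that the proportion of sparse groups of index at most $N$ that are semisparse tends to zero faster than any exponential.
\end{abstract}

\maketitle

\section{Introduction}

An abstract polytope is a ranked poset that shares two features with the face lattice of a convex polytope: the diamond condition and strong connectivity. Its size is naturally measured by its number of flags, which for a regular polytope is the order of the automorphism group. The axioms allow far more than convexity does, and it is natural to ask how much more. How many abstract polytopes of a given rank and size are there, and what do most of them look like?

This is also a question about subgroups. Hartley \cite{H1,H2} associated a poset of double cosets with each subgroup $H$ of the universal string Coxeter group $\W$ of rank $n$, and showed that all polytopes arise in this way. In the terminology of \cite{HT}, the group $H$ is \emph{sparse} when this poset is a polytope, and \emph{semisparse} when moreover $H$ is the full stabiliser of the base flag. Polytopes with $N$ flags then correspond to conjugacy classes of semisparse groups of index $N$. Hartley conjectured that the two notions agree. Hubard and Toledo \cite{HT} confirmed this in rank $3$, gave a counterexample in each rank $n\geq4$, and described ways of producing more. Whether such groups are the exception or the rule depends on how many polytopes there are.

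Enumeration in this area has mostly concerned highly symmetric objects; see the atlas \cite{H3}, the data on regular maniplexes in \cite{BCSV}, and the study of unfaithful rotary maniplexes in \cite{CMMPT}. The closest asymptotic results concern neighbouring classes. Baik, Petri and Raimbault \cite{BPR} studied the growth of the number of all subgroups of a right-angled Coxeter group, of which $\W$ is an example. Chapuy and Perarnau \cite{CP} bounded the number of edge-coloured graphs that encode manifolds, with bounds that match up to an exponential factor in dimension $3$. Polytopality, however, is an intersection condition on paths of arbitrary length \cite{GH}, and we know of no published asymptotic estimate for the number of polytopes of rank $n\geq 4$.

Let $p_n(N)$ be the number of isomorphism classes of $n$-polytopes with at most $N$ flags, and put $M=N/2^{n-2}$. Our main result (Theorem~\ref{thm:main}) is that, for every fixed $n\geq4$,
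\begin{equation}\label{eq:main}
\log p_n(N)=M\log M-2M\log\log M-3M+o(M).
\end{equation}
The proof also shows what a random polytope looks like (Theorem~\ref{thm:structure}). Its complexity is concentrated between two consecutive ranks $i$ and $i+1$. At almost every flag, the $i$-face is the smallest polytope $\{2,\dots,2\}$ of its rank and lies in about $\log N$ faces of rank $i+1$, and the dual statements hold for the $(i+1)$-face. Finally, Hartley's conjecture fails for almost all sparse groups. Among those of index at most $N$, the proportion of semisparse ones is at most $(\log M)^{-2M}$ when $N$ is large (Theorem~\ref{thm:sparse}).

Most of the work is in the upper bound, which has to cover polytopes whose shape varies arbitrarily from place to place. We describe a polytope one rank at a time, in such a way that the costs of the different ranks telescope along each flag. This gives the first term of \eqref{eq:main}, and it shows that all but a negligible set of polytopes are essentially determined by one bipartite graph. We then count these graphs. The term $-2M\log\log M$ has the same origin as in the count of unlabelled graphs by edges in \cite[Section 7]{CPS}. For the constant $3$ we adapt an inequality on weighted paths due to Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu \cite{Lv}.

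Section~\ref{sec:basic} collects definitions and a few elementary lemmas. In Section~\ref{sec:lower} we construct enough polytopes to give the lower bound. Section~\ref{sec:first} contains the telescoping argument, and Section~\ref{sec:typical} draws its structural consequences. In Section~\ref{sec:count} we complete the enumeration, and in Section~\ref{sec:sparse} we apply it to sparse groups. We close with some remarks in Section~\ref{sec:remarks}.

\section{Basic notions}\label{sec:basic}

Throughout, $n\geq4$ is fixed, polytopes are finite, and logarithms are natural. Asymptotic notation refers to $N\to\infty$. All estimates are uniform in the polytope and may depend on $n$. We write
\[
L=\log N,\qquad M=N/2^{n-2},\qquad E(N)=M(\log M-2\log\log M-3).
\]

\subsection{Abstract polytopes}
We follow \cite[Section 2A]{MS}. An \emph{$n$-polytope} $\po$ is a ranked poset with a least face $F_{-1}$ and a greatest face $F_n$, in which every maximal chain, or \emph{flag}, has one face of each rank $-1,0,\dots,n$, and which has the following two properties. First, if $R<G$ and the ranks differ by $2$, then exactly two faces lie strictly between them (the \emph{diamond condition}). Second, if $F<G$ and the ranks differ by at least $3$, then the faces strictly between them form a connected poset. The second property can be replaced by strong flag-connectivity. The sections $G/F$ and the dual $\po^*$ are again polytopes, and the automorphism group of $\po$ acts freely on the flags.

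The faces other than $F_{-1}$ and $F_n$ are \emph{proper}. We write $F\cv G$ if $F<G$ and the ranks differ by $1$. Then $F$ is a \emph{facet} of $G$ and $G$ is a \emph{cofacet} of $F$. A \emph{ridge} of $G$ is a facet of a facet of $G$. A \emph{covering pair} is a pair $F\cv G$ of proper faces. When a flag $\Phi$ is under discussion, $F_j$ denotes its face of rank $j$.

Suppose that $\po$ has $N$ flags. Let $a(F)$ and $b(F)$ be the numbers of flags of $F/F_{-1}$ and of $F_n/F$. Then $w(F)=a(F)b(F)$ is the number of flags through $F$. Likewise $a(F)b(G)$ flags pass through $F\cv G$, and $a(R)b(G)$ flags pass through $R\cv F\cv G$. We have $b(F_{-1})=N$ and, for $R\neq F_n$ and each rank $j$,
\begin{equation}\label{eq:sums}
\sum_{F\,:\,R\cv F}b(F)=b(R),\qquad \sum_{\operatorname{rank}F=j}w(F)=N.
\end{equation}
For a proper face $F$ of rank $j$ put
\[
\alpha(F)=a(F)/2^{j},\qquad \beta(F)=b(F)/2^{n-1-j},
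\]
so that $w(F)=2^{n-1}\alpha(F)\beta(F)$. Note that $\alpha=1$ in ranks $0$ and $1$, and $\beta=1$ in ranks $n-2$ and $n-1$. We also set $\alpha(F_{-1})=1$. We write $\{2,\dots,2\}$ for the polytope of any given rank that has exactly two faces of each proper rank.

\begin{lemma}\label{lem:alpha}
Along the proper faces of a flag, $\alpha$ is non-decreasing and $\beta$ is non-increasing. If $G$ is proper and $\alpha(G)=1$, then $G/F_{-1}$ is $\{2,\dots,2\}$. If $\alpha(G)\neq1$, then $1/\alpha(G)\leq1-2^{-n}$. The dual statements hold for $\beta$.
\end{lemma}

\begin{proof}
Let $F\cv G$ be a covering pair, with $F$ of rank $j$. Changing the $j$-face maps the flags of $G/F_{-1}$ through $F$ injectively to those avoiding $F$. Hence $a(G)\geq2a(F)$. If $\alpha(G)=1$, then all facets of $G$ have $\alpha=1$, so there are exactly two of them. By the diamond condition each of them contains all ridges of $G$, and we conclude by induction. If $\alpha(G)\neq 1$, then $\alpha(G)\geq1+2^{1-n}$, because $a(G)$ is an integer.
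\end{proof}

For a face $G$ of rank at least $2$, let $\Gamma(G)$ be the multigraph whose nodes are the facets of $G$, and in which each ridge of $G$ joins the two facets that contain it. A directed edge of $\Gamma(G)$ is the same thing as a chain $R\cv F\cv G$, where $F$ is the head. Given a non-empty set $S$ of nodes, an \emph{$S$-forest} is a spanning forest of $\Gamma(G)$ with one node of $S$ in each tree, directed away from $S$.

\begin{lemma}\label{lem:forests}
There are two $S$-forests with no directed edge in common.
\end{lemma}

\begin{proof}
The graph $\Gamma(G)$ is connected because $G/F_{-1}$ is flag-connected. If $R$ is a ridge of $G$ and $Q\cv R$, then the polygon $G/Q$ gives a cycle of $\Gamma(G)$ through $R$. By Robbins' theorem \cite{Rob}, a connected multigraph without bridges has a strongly connected orientation. This orientation contains an $S$-forest, and so does its reverse.
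\end{proof}

\subsection{Sparse and semisparse groups}
The group $\W$ has generators $r_0,\dots,r_{n-1}$ and defining relations $r_i^2=1$ and $r_ir_j=r_jr_i$ for $|i-j|>1$. Put $\W_i=\langle r_j\mid j\neq i\rangle$. For $H\leq\W$, the $i$-faces of the poset $\po(\W,H)$ are the orbits of $\W_i$ on $\W/H$. Faces of different ranks are incident when they intersect, and a least and a greatest face are added. The base flag consists of the orbits of the coset $H$. Sparse and semisparse groups are defined from this poset as in the introduction.

The group $\W$ acts transitively on the flags of any $n$-polytope $\po$, with $r_i$ changing the $i$-face. If $H$ is the stabiliser of a flag, then $\po(\W,H)\cong\po$, with that flag as base flag \cite{H1}. So the semisparse groups of index $N$ are exactly the flag stabilisers of polytopes with $N$ flags, and we have the following.

\begin{lemma}\label{lem:semi}
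The number of semisparse groups of index at most $N$ lies between $p_n(N)$ and $Np_n(N)$.
\end{lemma}

\subsection{Counting by descriptions}
Our upper bounds use the standard encoding principle in the following form. A polytope with $f$ proper faces is \emph{labelled} if these faces are $1,\dots,f$. A \emph{scheme} is a random procedure, depending on $n$ and $N$, that may output a labelled poset. It makes a sequence of choices. The probabilities of the options at each step depend only on the earlier choices and have sum at most $1$. With the remaining probability, or if the earlier choices make the step meaningless, it stops without output.

The \emph{cost} of an option of probability $q$ is $\log(1/q)$. We say that $\po$ has cost at most $c$ if every labelling of $\po$ is produced by some sequence of choices of total cost at most $c$. We then say that $\po$ has \emph{reduced cost} at most $c-\log f!$.

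\begin{lemma}\label{lem:kraft}
For any scheme, at most $Ne^{c}$ isomorphism classes of polytopes with $N$ flags have reduced cost at most $c$.
\end{lemma}

\begin{proof}
Such a class has $f!/|\mathrm{Aut}(\po)|\geq f!/N$ labelled members, and each is output with probability at least $e^{-c}/f!$. These events are disjoint.
\end{proof}

We specify a positive integer $k$ with probability $1/(k(k+1))$. Both of our schemes start with a \emph{header}, which gives $f$ and, for each proper face $F$, its rank, $a(F)$ and $b(F)$. Since $\sum_F w(F)=nN$, concavity shows that the header costs $O(L+f\log(nN/f))$. Also $fL-\log f!\leq f\log(eN/f)$. Thus
\begin{equation}\label{eq:header}
(\text{cost of the header})-\log f!\leq -fL+O(N),
\end{equation}
and $O(N)$ can be replaced by $o(N)$ when $f=o(N)$.

\section{A large family of polytopes}\label{sec:lower}

In this section we prove the lower bound. We build polytopes of rank $4$ from arrays of permutations, and then extend them to all higher ranks.

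\subsection{Polytopes from arrays of permutations}
Let $p\geq5$, let $k\geq3$ be odd, and let $\pi=(\pi_{s,t})_{s,t\in\ZZ_p}$ be an array of even permutations of $[k]=\{1,\dots,k\}$. We call $s$ the column and $t$ the row of the cell $(s,t)$. A \emph{square} is a set of cells $\{s,s+1\}\times\{t,t+1\}$. It is \emph{good} if
\begin{equation}\label{eq:square}
\pi_{s,t+1}^{-1}\,\pi_{s+1,t+1}\,\pi_{s+1,t}^{-1}\,\pi_{s,t}
\end{equation}
is a $k$-cycle. The array is \emph{good} if all its squares are.

Define a poset $\po(\pi)$ with a least and a greatest face, vertices $V_s$, edges $A_{s,x}$, $2$-faces $B_{t,y}$ and $3$-faces $C_t$, where $s,t\in\ZZ_p$ and $x,y\in[k]$. Its order is generated by
\[
V_s,V_{s+1}<A_{s,x},\qquad A_{s,x}<B_{t,\pi_{s,t}(x)},\qquad B_{t,y}<C_t,C_{t+1}.
\]

\begin{lemma}\label{lem:ispolytope}
If $\pi$ is good, then $\po(\pi)$ is a $4$-polytope with $4p^2k$ flags.
\end{lemma}

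\begin{proof}
Each $2$-face contains exactly one edge $A_{s,x}$ for each $s$, so it is a $p$-gon through all the vertices. Dually, the section above each edge is a $p$-gon. This gives the diamond condition and the number of flags. The faces between $V_{s+1}$ and $C_{t+1}$ are the edges with first index $s$ or $s+1$ and the $2$-faces with first index $t$ or $t+1$. They form one polygon for each cycle of \eqref{eq:square}, hence a single polygon. The sections of ranks $3$ and $4$ are connected, since every vertex is incident with every $2$-face and every edge with every $3$-face.
\end{proof}

\subsection{Counting good arrays}
The next lemma is a crude count of factorisations into two long cycles. Exact formulas are known \cite{Boc}, but a greedy argument suffices here.

\begin{lemma}\label{lem:greedy}
Let $\mu$ and $\mu'$ be even permutations of $[k]$. There are at least $(k-2)!$ even permutations $\theta$ for which both $\mu\theta$ and $\mu'\theta$ are $k$-cycles.
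\end{lemma}

\begin{proof}
Choose $\theta(1),\dots,\theta(k-2)$ in turn, so that the partial maps $\mu\theta$ and $\mu'\theta$ have no cycles. Each step excludes at most two unused values, so there are at least $(k-2)!$ ways to do this. Each partial map now consists of two paths, possibly of length zero. One of its two completions is a $k$-cycle, and the other has two cycles. As $k$ is odd, the $k$-cycle is the even one. So the even completion of $\theta$ works for both.
\end{proof}

\begin{lemma}\label{lem:arrays}
There are at least $((k-2)!)^{p^2-6}$ good arrays.
\end{lemma}

\begin{proof}
Put the identity in the six cells of $\{-1,0,1\}\times\{-1,1\}$; these contain no square. We fill the other cells one at a time. When an entry $\theta$ completes a square, rotating and inverting \eqref{eq:square} turns the condition on that square into the condition that $\mu\theta$ be a $k$-cycle, for a known even $\mu$. By Lemma~\ref{lem:greedy}, it is enough to find an order in which each entry is subject to at most two different conditions.

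Leave row $0$ empty at first. Fill the columns in the order $0,-1,1,2,\dots,p-2$, each in the order $t=1,\dots,p-1$. An entry of column $0$ completes no square. An entry of column $\pm1$ can only complete the two squares that it shares with column $0$. An entry $(s,t)$ of a later column can only complete the two squares that it shares with row $t-1$.

Next fill $(1,0),\dots,(p-1,0)$ in this order. The entry $(s,0)$ can only complete the two squares that it shares with column $s-1$. The last entry $\pi_{0,0}$ completes four squares. Because of the six identities, the conditions on them say just that $\pi_{1,0}^{-1}\pi_{0,0}$ and $\pi_{-1,0}^{-1}\pi_{0,0}$ are $k$-cycles.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\log p_n(N)\geq E(N)-o(N)$.
\end{proposition}

\begin{proof}
The trivial extension of a polytope replaces its greatest face by two copies and adds a new greatest face. It raises the rank by one, doubles the number of flags, and has the original polytope as its facets. Hence $p_n(N)\geq p_4(4M)$.

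Let $p=\lfloor\log M\rfloor$, and let $k$ be the largest odd integer with $p^2k\leq M$. An isomorphism from a fixed polytope onto $\po(\pi)$ determines $\pi$. Once its effect on vertices and $3$-faces is given, there are at most $(k!)^{2p}$ possibilities for it. So each isomorphism class comes from at most $(p!)^2(k!)^{2p}$ arrays. By Lemmas~\ref{lem:ispolytope} and~\ref{lem:arrays},
\[
\log p_4(4M)\geq(p^2-6)\log(k-2)!-2p\log k!-2\log p!=M(\log k-1)-2M+o(M).
\]
Finally, $\log k=\log M-2\log\log M+o(1)$.
\end{proof}

\section{Describing a polytope from the bottom up}\label{sec:first}

We now turn to the upper bound. In this section $\po$ is an arbitrary $n$-polytope with exactly $N$ flags, $f$ proper faces and $h$ covering pairs.

\subsection{Completing a description}
Suppose that the header and some covering pairs are already known, and that each edge has either both or none of its vertices known. The following procedure, which we call the \emph{completion}, finds the remaining covering pairs, and hence the polytope. It treats the proper faces $G$ of positive rank in order of rank, with ties broken by label.

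If $G$ is an edge with unknown vertices, choose each vertex $F$ with probability $b(F)/N$.

If $G$ has rank at least $2$, start with the list of its known facets. If there are none, start with one facet $F$, the \emph{root} of $G$, chosen among the faces of that rank with probability $b(F)/N$. Now go through the list. For each facet $R$ of each listed face, toss a coin that shows heads with probability $1/L$. On heads, choose a cofacet $F$ of $R$ with probability $b(F)/b(R)$, and append it to the list. When the list is exhausted, declare its members to be the facets of $G$.

These steps use only the covering pairs of lower rank, which are known by then. The probabilities have sum at most $1$ by \eqref{eq:sums}. Every choice of a face other than a root is made along a chain $R\cv F\cv G$, where $R=F_{-1}$ if $G$ is an edge. We call such a choice a \emph{pick}. Its cost is
\[
\ell(R,F)=\log\bigl(b(R)/b(F)\bigr)\geq 0.
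\]
If $S$ is the initial list for $G$, the picks for $G$ may be taken to be the directed edges of any $S$-forest. We always do this, so that each unknown covering pair is chosen exactly once. There are then at most $nN$ coin tosses, and
\begin{equation}\label{eq:coins}
(\text{cost of the coins})\leq(\text{number of picks})\cdot\log L+O(N/L).
\end{equation}

For a flag $\Phi$ and $0\leq j\leq n-2$, put
\[
\ell_j=\ell(F_{j-1},F_j),\qquad \gamma_j=\frac1{\alpha(F_{j-1})\beta(F_{j+1})}.
\]
By Lemma~\ref{lem:alpha}, either $\gamma_j=1$ or $\gamma_j\leq1-2^{-n}$. The sum of the $\ell_j$ telescopes:
\begin{equation}\label{eq:telescope}
\ell_0+\dots+\ell_{n-2}=L-\log2.
\end{equation}

\begin{lemma}\label{lem:picks}
Let $\A$ be a set of flags. Call a chain $R\cv F\cv G$, with $F$ and $G$ proper, \emph{charged} if all flags through it belong to $\A$. For any choice of roots, the picks can be arranged so that those along charged chains have total cost at most
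\[
2^{2-n}\sum_{\Phi\in\A}\sum_{j=0}^{n-2}\gamma_j\ell_j-\frac12\sum\nolimits'\ell(R,F),
\]
where $\sum'$ runs over the charged chains $R\cv F\cv G$ in which $F$ is the root of $G$.
\end{lemma}

\begin{proof}
Give a charged chain the value $\ell(R,F)$, and any other chain the value $0$. For $G$ of rank at least $2$, take the two forests of Lemma~\ref{lem:forests} and use the one of smaller value. Neither of them enters the root, if there is one. So the value of the chosen forest is at most half the total value of the chains $R\cv F\cv G$ in which $F$ is not the root. For an edge $G$, we pay at most the full value of its two chains.

If $F$ has rank $j\geq1$, then $a(R)b(G)=2^{n-3}/\gamma_j$ flags pass through the chain. If $j=0$, there are $b(G)=2^{n-2}/\gamma_0$ of them. Hence the sum of $2^{2-n}\gamma_j\ell_j$ over these flags is $\frac12\ell(R,F)$ in the first case and $\ell(R,F)$ in the second. Now sum over the charged chains.
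\end{proof}

\subsection{A first upper bound}
For a proper face $G$ of rank at least $2$, let $R_G$ be a ridge of $G$ with $b(R_G)$ maximal, and put $g(G)=\frac12\log b(R_G)$. For vertices and edges put $g(G)=L$. The \emph{defects} of a flag and of the polytope are
\[
D(\Phi)=2^{2-n}\sum_{j=0}^{n-2}(1-\gamma_j)\ell_j+\sum_{j=0}^{n-1}\frac{g(F_j)}{w(F_j)},\qquad D(\po)=\sum_\Phi D(\Phi).
\]
All terms in these sums are non-negative.

\begin{proposition}\label{prop:first}
In the scheme that consists of the header followed by the completion, the reduced cost of $\po$ is at most
\[
\min\{hL,\ ML-D(\po)\}+O(N\log L).
\]
\end{proposition}

\begin{proof}
The header and the coins cost $O(N\log L)$. There are $h$ roots and picks in all, each of cost at most $L$. This gives the first bound.

For the second, let the root $F$ of each $G$ be a facet containing $R_G$, and apply Lemma~\ref{lem:picks} with $\A$ the set of all flags. The cost of this root, less its contribution to $\frac12\sum'$, is at most
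\[
L-\log b(F)-\tfrac12\ell(R_G,F)\leq L-g(G).
\]
Vertices and edges have no root, and for them $L-g(G)=0$. By \eqref{eq:header}, the reduced cost is at most
\[
2^{2-n}\sum_\Phi\sum_j\gamma_j\ell_j-\sum_G g(G)+O(N\log L).
\]
Since $\sum_G g(G)=\sum_\Phi\sum_j g(F_j)/w(F_j)$, the result follows from \eqref{eq:telescope}.
\end{proof}

Given a constant $C$, call $\po$ \emph{typical} if
\begin{equation}\label{eq:typical}
D(\po)\leq CN\log L,\qquad D(\po^*)\leq CN\log L,\qquad h\geq M-CN(\log L)/L.
\end{equation}
Proposition~\ref{prop:first} and Lemma~\ref{lem:kraft} bound the number of polytopes that violate each of these conditions; for the second we count their duals. We fix $C=C(n)$ so large that the following holds.

\begin{corollary}\label{cor:atypical}
For large $N$, at most $\exp(ML-3M\log L)$ isomorphism classes of polytopes with $N$ flags are not typical.
\end{corollary}

\section{The structure of typical polytopes}\label{sec:typical}

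In this section $\po$ is typical and $N$ is large. We show that almost all covering pairs of $\po$ belong to one bipartite graph of a special kind. Put
\[
T=L^{1/2},\qquad \tau=L^{1/4}.
\]
We say that there are \emph{few} objects of some kind if there are $O(NL^{-1/5})$ of them. A proper face $F$ is \emph{light} if $w(F)<T$. It is a \emph{lower hub} if $b(F)\geq Ne^{-\tau}$, and an \emph{upper hub} if $a(F)\geq Ne^{-\tau}$. By \eqref{eq:sums}, at most $nN/T$ proper faces are not light, and there are at most $ne^\tau$ hubs of each kind.

\begin{lemma}\label{lem:light}
Few flags contain a light face. In particular, $\po$ has few faces.
\end{lemma}

\begin{proof}
Let $\Phi$ contain a light face. By \eqref{eq:telescope} there is an $i$ with $\ell_i\geq L/n$. If $\gamma_i<1$, then $D(\Phi)\geq2^{2-2n}L/n$.

If $\gamma_i=1$, then $\beta(F_{i+1})=1$, so $w(F_j)$ is non-decreasing for $j\geq i+1$. Hence some $F_j$ with $j\leq i+1$ is light. For this face $g(F_j)\geq\frac12\log b(F_{i-1})\geq\frac12\ell_i$, and so $D(\Phi)\geq L/(2nT)$.

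By \eqref{eq:typical} there are therefore $O(NT(\log L)/L)$ such flags. Each of them contains at most $n$ light faces, which gives the last assertion.
\end{proof}

Call a covering pair $F\cv G$ \emph{perfect} if $\alpha(F)=\beta(G)=1$ and neither face is light. Exactly $2^{n-2}$ flags pass through such a pair. Both $\beta(F)$ and $\alpha(G)$ are at least $T/2^{n-1}\geq2$, so the rank of $F$ lies between $1$ and $n-3$. Thus $F$ has exactly two facets and $G$ has exactly two cofacets, all of them proper. A flag contains at most one perfect pair, since $F$ must be its last face with $\alpha=1$.

\begin{lemma}\label{lem:perfect}
Few flags contain no perfect pair.
\end{lemma}

\begin{proof}
We have
\[
h=\sum_\Phi\sum_{j=0}^{n-2}\frac{1}{a(F_j)b(F_{j+1})}.
\]
Consider a flag with no light face. If $j<j'$, then
\[
a(F_j)b(F_{j+1})\cdot a(F_{j'})b(F_{j'+1})\geq w(F_{j+1})\geq T.
\]
So at most one term of the inner sum exceeds $T^{-1/2}$. The $j$th term equals $2^{2-n}/(\alpha(F_j)\beta(F_{j+1}))$. It is at most $2^{2-n}$, and it is at most $2^{2-n}(1-2^{-n})$ unless the pair is perfect. If $z$ flags contain neither a light face nor a perfect pair, Lemma~\ref{lem:light} now gives
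\[
h\leq M-2^{2-2n}z+O(NL^{-1/5}).
\]
Comparing with \eqref{eq:typical}, we get $z=O(NL^{-1/5})$.
\end{proof}

A perfect pair $F\cv G$ is a \emph{main pair} if it satisfies the following two conditions:
\begin{itemize}
\item both facets of $F$ are lower hubs, but $F$ is not;
\item both cofacets of $G$ are upper hubs, but $G$ is not.
\end{itemize}
A flag is \emph{main} if it contains a main pair. Let $m$ be the number of main pairs, so that exactly $2^{n-2}(M-m)$ flags are not main.

\begin{proposition}\label{prop:mainflags}
Few flags are not main; that is, $M-m=O(NL^{-1/5})$.
\end{proposition}

\begin{proof}
Let $\Phi$ contain a perfect pair $F_i\cv F_{i+1}$. For $j<i$ we have $\gamma_j\leq1/\beta(F_i)\leq\frac12$, so
\[
D(\Phi)\geq2^{1-n}(\ell_0+\dots+\ell_{i-1})=2^{1-n}\log\bigl(N/b(F_{i-1})\bigr).
\]
By \eqref{eq:typical}, the face $F_{i-1}$ fails to be a lower hub for only $O(N(\log L)/\tau)$ of these flags. The other facet of $F_i$ lies in the $(i-1)$-adjacent flag, which contains the same perfect pair. Hence, with few exceptions, both facets of $F_i$ are lower hubs. The same argument in $\po^*$ shows that, with few exceptions, both cofacets of $F_{i+1}$ are upper hubs.

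Among the remaining flags, consider those in which $F_i$ is a lower hub. There are at most $n^2e^{2\tau}$ possibilities for $(F_i,F_{i+2})$, and each lies in $2a(F_i)b(F_{i+2})=2^{n-2}$ flags. So these flags are few, and so, dually, are those in which $F_{i+1}$ is an upper hub. Lemma~\ref{lem:perfect} completes the proof.
\end{proof}

Let $X$ and $Y$ be the sets of lower and of upper members of main pairs. The conditions that define a main pair concern its two members separately, so every covering pair $F\cv G$ with $F\in X$ and $G\in Y$ is main. We regard the main pairs as the edges of a bipartite graph on $X\cup Y$, and write $d(F)$ for the degree of $F$ in this graph.

\begin{lemma}\label{lem:others}
A main flag meets $X\cup Y$ only in its main pair. There are $O(N/T)$ covering pairs that lie in a main flag and are not main. Altogether, few covering pairs are not main.
\end{lemma}

\begin{proof}
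Let the main pair of the flag be $F_i\cv F_{i+1}$, and let $0\leq j<i$. Then $F_j$ is a lower hub with $\alpha(F_j)=1$, so it is in neither $X$ nor $Y$. The number of flags through $F_j\cv F_{j+1}$ is at least $2^{n-2}\beta(F_i)=w(F_i)/2\geq T/2$. The dual statements hold above $F_{i+1}$. At most $2nN/T$ covering pairs lie in $T/2$ or more flags. Finally, the few flags that are not main contain few covering pairs.
\end{proof}

The \emph{type} of $F\in X$ is the set of its two facets, and the type of $G\in Y$ is the set of its two cofacets. For $F\in X\cup Y$, let $S_F$ be the multiset of the types of its $d(F)$ neighbours. We view $S_F$ as a multigraph without isolated nodes, whose nodes are hubs. By the diamond condition its degrees are at most $2$. Let $k(S)$ denote the number of components of a multigraph $S$.

\begin{lemma}\label{lem:components}
The multigraphs $S_F$, for $F\in X\cup Y$, have few components in total.
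\end{lemma}

\begin{proof}
By duality it is enough to consider $G\in Y$. A cycle of $S_G$ comes from a set of facets of $G$ that forms a component of $\Gamma(G)$. As $\Gamma(G)$ is connected, the cycle is all of $S_G$. So there are at most $|Y|$ cycles in total.

If $R$ is an end of a path of $S_G$, then $R\cv F'\cv G$ for some $F'\notin X$. By Lemma~\ref{lem:others}, no flag through this chain is main. There are few such chains, and hence few paths.
\end{proof}

\section{Counting polytopes}\label{sec:count}

We now give a sharper description of a typical polytope, in which the main pairs are specified before the completion starts.

\subsection{An inequality for paths and cycles}
Let $\nu$ be a probability distribution on the $2$-subsets of a finite set of nodes. For a multiset $S$ of $2$-subsets, let $\nu(S)$ be the product of their probabilities, with multiplicity. The induction in the following proof is the one used for a single path in \cite{Lv}.

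\begin{lemma}\label{lem:cycles}
For $d\geq1$, the sum over all multigraphs $S$ on these nodes with $d$ edges and degrees at most $2$, ignoring isolated nodes, satisfies
\[
\sum_S L^{-k(S)}\nu(S)\leq d^{-d}e^{5d/\sqrt L}.
\]
\end{lemma}

\begin{proof}
Suppose that $S$ has $k$ components, and put $r=d-k$. Order the components in any of the $k!$ ways, and walk along each of them. Record their lengths, their $k$ directed first edges, and the sequence $e_1,\dots,e_r$ of the other edges. This record determines $S$ and the order. There are at most $\binom dk\leq d^k/k!$ choices of lengths, and the choices of first edges have total weight $2^k$.

Fix the lengths and the first edges. The node $u_s$ at which $e_s$ starts is determined by $e_1,\dots,e_{s-1}$. No edge after $e_s$ in the sequence contains $u_s$, since $u_s$ already has degree $2$. We claim that sequences obeying rules of this kind, with edges taken from a set of weight $x$, have total weight at most $(x/r)^r$. This is clear for $r=1$. For $r>1$, let $y$ be the weight of the available edges at $u_1$. By induction and the inequality of arithmetic and geometric means, the total weight is at most
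\[
y\left(\frac{x-y}{r-1}\right)^{r-1}\leq\left(\frac xr\right)^r.
\]
So our sequences have total weight at most $r^{-r}\leq d^{-d}(ed)^k$, where $0^0=1$. The sum in the lemma is therefore at most
\[
d^{-d}\sum_{k}\frac{(2ed^2/L)^k}{(k!)^2}\leq d^{-d}\exp\bigl(2d\sqrt{2e/L}\bigr),
\]
and $2\sqrt{2e}<5$.
\end{proof}

\subsection{The second scheme}
Let $\po$ be typical. We use $\sigma$ for pairs of lower hubs and $\rho$ for pairs of upper hubs. Let $m_{\sigma\rho}$ be the number of main pairs whose members have types $\sigma$ and $\rho$. Put $m_\sigma=\sum_\rho m_{\sigma\rho}$ and $m_\rho=\sum_\sigma m_{\sigma\rho}$. The mutual information between the two types of a uniformly random main pair is
\[
I=\sum_{\sigma,\rho}\frac{m_{\sigma\rho}}{m}\log\frac{m\,m_{\sigma\rho}}{m_\sigma m_\rho}\geq0,
\]
where terms with $m_{\sigma\rho}=0$ are omitted. The function $\psi(x)=\log x+1/x-1$ is non-negative and vanishes only at $x=1$. Define
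\[
\Delta(\po)=mI+\sum_{F\in X\cup Y}d(F)\,\psi\bigl(d(F)/L\bigr)\geq0.
\]

\begin{proposition}\label{prop:second}
There is a scheme in which every typical polytope $\po$ with $N$ flags has reduced cost at most $E(N)-\Delta(\po)+o(N)$.
\end{proposition}

\begin{proof}
The scheme consists of the header and four further steps. By Lemma~\ref{lem:light} we have $f=o(N)$, so \eqref{eq:header} holds with error $o(N)$. Note that the header identifies the hubs.

\emph{Step 1.} Specify $X$ and $Y$, the type and degree of each of their members, and all the numbers $m_{\sigma\rho}$. The two sets cost $O(f)$. The types cost $O(\tau N/T)$, since no member of $X\cup Y$ is light. As $d(F)\leq w(F)$, the degrees cost $o(N)$, just as the header does. The numbers $m_{\sigma\rho}$ cost $O(Le^{4\tau})$. So this step costs $o(N)$.

\emph{Step 2.} For $F\in X$ of type $\sigma$ and degree $d$, let $\nu(\rho)=m_{\sigma\rho}/m_\sigma$, and choose $S_F=S$ with probability
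\[
d^{\,d}e^{-5d/\sqrt L}L^{-k(S)}\nu(S).
\]
Lemma~\ref{lem:cycles} allows this. Do the same for each face of $Y$ of type $\rho$, with $\nu(\sigma)=m_{\sigma\rho}/m_\rho$. The degrees have sum $2m$, and $\sum_F k(S_F)\log L=o(N)$ by Lemma~\ref{lem:components}. So this step costs
\[
\sum_{\sigma,\rho}m_{\sigma\rho}\log\frac{m_\sigma m_\rho}{m_{\sigma\rho}^2}-\sum_{F\in X\cup Y}d(F)\log d(F)+o(N).
\]

\emph{Step 3.} There are $m_{\sigma\rho}$ occurrences of $\rho$ in the multisets of the faces of type $\sigma$, and equally many occurrences of $\sigma$ in the multisets of the faces of type $\rho$. Match them by a uniformly random bijection. Doing this for all $\sigma$ and $\rho$ determines the main pairs. By Stirling's formula it costs at most $\sum_{\sigma,\rho} m_{\sigma\rho}(\log m_{\sigma\rho}-1)+O(Le^{4\tau})$. Steps 1 to 3 therefore cost at most
\begin{equation}\label{eq:steps}
m\log m-m-mI-\sum_{F\in X\cup Y}d(F)\log d(F)+o(N).
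\end{equation}

\emph{Step 4.} Run the completion. The known pairs are the main pairs and the pairs given by the types. Only the edges in $X$ have known vertices, and both of their vertices are known.

By Lemma~\ref{lem:others} there are few picks, so the coins cost $o(N)$ by \eqref{eq:coins}. Faces in $X\cup Y$ need no root, so the roots cost at most $(f-|X\cup Y|)L$. Apply Lemma~\ref{lem:picks} with $\A$ the set of flags that are not main. By \eqref{eq:telescope}, the picks along charged chains cost at most $(M-m)L$.

Any other pick is made along a chain $F_{j-1}\cv F_j\cv F_{j+1}$ of a main flag, with main pair $F_i\cv F_{i+1}$, say. Here $j\notin\{i,i+1\}$, because those two covering pairs are known. If $j<i$, then $F_j$ is a lower hub, so $\ell_j\leq\tau$. If $j>i+1$, then $\beta(F_{j-1})=\beta(F_j)=1$, so $\ell_j=\log2$. By Lemma~\ref{lem:others} there are $O(N/T)$ such picks, and they cost $O(\tau N/T)=o(N)$.

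Adding these costs to \eqref{eq:header} and \eqref{eq:steps}, we find that the reduced cost is at most
\[
m\log m+(M-m)L-m-mI-\sum_{F\in X\cup Y}\bigl(d(F)\log d(F)+L\bigr)+o(N).
\]
Since $d\log d+L=d\,(\log L+1+\psi(d/L))$, this equals
\[
m\log m+(M-m)L-2m\log L-3m-\Delta(\po)+o(N).
\]
Finally $m\leq M$ and $L=\log M+O(1)$, while $(M-m)\log L=o(N)$ by Proposition~\ref{prop:mainflags}. The result follows.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thm:main}
Let $n\geq4$ be fixed and let $M=N/2^{n-2}$. As $N\to\infty$, the number of isomorphism classes of abstract $n$-polytopes with at most $N$ flags is
\[
p_n(N)=\left(\frac{(1+o(1))\,M}{e^3(\log M)^2}\right)^{M}.
\]
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:atypical}, Proposition~\ref{prop:second} and Lemma~\ref{lem:kraft}, at most $\exp(E(N)+o(N))$ polytopes have exactly $N$ flags. As $E$ is eventually increasing, summing over the number of flags gives $\log p_n(N)\leq E(N)+o(N)$. Proposition~\ref{prop:lower} is the reverse inequality.
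\end{proof}

Since the two bounds agree, the term $\Delta(\po)$ must usually be small. This determines the local structure of most polytopes.

\begin{theorem}\label{thm:structure}
Let $n\geq4$ and $\varepsilon>0$, and choose $\po$ uniformly among the isomorphism classes of $n$-polytopes with at most $N$ flags. With probability tending to $1$, there is an $i\in\{1,\dots,n-3\}$ such that all but a proportion $\varepsilon$ of the flags of $\po$ have the following properties:
\begin{enumerate}
\item the sections $F_i/F_{-1}$ and $F_n/F_{i+1}$ are of the form $\{2,\dots,2\}$;
\item the number of cofacets of $F_i$ and the number of facets of $F_{i+1}$ both lie between $(1-\varepsilon)\log N$ and $(1+\varepsilon)\log N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Corollary~\ref{cor:atypical}, with probability tending to $1$ the polytope $\po$ has more than $N/2$ flags and is typical. In particular, the logarithm of its number of flags is $\log N+O(1)$. For each fixed $\eta>0$, Proposition~\ref{prop:second} shows that at most $\exp(E(N)-\eta N+o(N))$ such polytopes have $\Delta(\po)\geq\eta N$. So we may assume that $\Delta(\po)=o(N)$.

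Then $I=o(1)$. The rank of the lower member of a main pair is determined by either of the two types, so its entropy is at most $I$. Hence this rank has the same value $i$ for all but $o(N)$ main pairs. Now (1) follows from Proposition~\ref{prop:mainflags} and Lemma~\ref{lem:alpha}.

The function $\psi$ is bounded away from $0$ outside any neighbourhood of $1$. So, for all but $o(N)$ main pairs, both members have degree $(1+o(1))\log N$. The number of cofacets of $F\in X$ exceeds $d(F)$ by the number of covering pairs $F\cv G$ that are not main. By Lemma~\ref{lem:others} these excesses have sum $o(N)$. Hence the faces whose excess is greater than $\varepsilon d(F)/2$ lie in only $o(N)$ main pairs. The same holds for $Y$, and (2) follows.
\end{proof}

\section{Almost no sparse group is semisparse}\label{sec:sparse}

Theorem~\ref{thm:main} and Lemma~\ref{lem:semi} give the growth of the semisparse groups. To compare it with that of the sparse groups, we use an observation of Hubard and Toledo \cite{HT}: a cover of a flag graph in which every face lifts to a single face has the same poset as the base. We apply it to the polytope $\{2,\dots,2\}$.

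\begin{proposition}\label{prop:sparse}
For every $k\geq2$ there are at least $((k-1)!)^4$ subgroups $H\leq\W$ of index $2^nk$ with $\po(\W,H)\cong\{2,\dots,2\}$.
\end{proposition}

\begin{proof}
Choose permutations $\lambda_{s,t}$ and $\mu_{s,t}$ of $[k]$, for $s,t\in\ZZ_2$, such that $\lambda_{1,t}^{-1}\lambda_{0,t}$ and $\mu_{s,1}^{-1}\mu_{s,0}$ are $k$-cycles for all $s$ and $t$. There are $(k!\,(k-1)!)^4$ choices. Let $e_0,\dots,e_{n-1}$ be the standard basis of $\ZZ_2^n$, and define involutions of $\ZZ_2^n\times[k]$ by
\begin{align*}
r_j(u,x)&=(u+e_j,\,x) &&\text{for } j\neq1,2,\\
r_1(u,x)&=(u+e_1,\,\lambda_{u_0,u_2}(x)) &&\text{when } u_1=0,\\
r_2(u,x)&=(u+e_2,\,\mu_{u_1,u_3}(x)) &&\text{when } u_2=0.
\end{align*}
Non-consecutive involutions commute, so this is an action of $\W$.

Both $(r_0r_1)^2$ and $(r_2r_3)^2$ act as $k$-cycles on every fibre $\{u\}\times[k]$, and each $\W_i$ contains one of them. Hence the action is transitive, and the orbits of $\W_i$ are the two sets on which $u_i$ is constant. The stabiliser $H$ of $(0,1)$ therefore has the required index and poset.

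If two choices give the same $H$, then there is an equivariant bijection between the two actions that fixes $(0,1)$. It preserves the coordinate $u$ and commutes with $r_j$ for $j\neq1,2$. So it is given by four permutations of $[k]$, one for each value of $(u_1,u_2)$. This bijection and the first action determine the second. Thus each $H$ comes from at most $(k!)^4$ choices.
\end{proof}

\begin{theorem}\label{thm:sparse}
Let $n\geq4$ and $M=N/2^{n-2}$. The number of semisparse subgroups of $\W$ of index at most $N$ satisfies the formula of Theorem~\ref{thm:main}. Their proportion among the sparse subgroups of index at most $N$ is at most
\[
\left(\frac{2+o(1)}{e\log M}\right)^{2M}.
\]
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:semi}. By Proposition~\ref{prop:sparse} with $k=\lfloor M/4\rfloor$, there are at least $\bigl((1+o(1))M/(4e)\bigr)^M$ sparse groups of index at most $N$. The second assertion follows on dividing.
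\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The hypothesis $n\geq4$ is needed in Theorems~\ref{thm:main} and~\ref{thm:sparse}. In rank $3$ every sparse group is semisparse \cite{HT}. Moreover, fixing $r_0$ and $r_2$ and choosing $r_1$ shows that there are at most $N^{N/4}e^{O(N)}$ maps with $N$ flags up to isomorphism, whereas $M$ would be $N/2$.

Theorem~\ref{thm:structure} implies that, at almost every flag of almost every polytope, all but three consecutive entries of the local Schl\"afli symbol equal $2$. In rank $4$ this is no restriction, and the polytopes of Section~\ref{sec:lower} have type $\{p,2k,p\}$. For $n\geq5$ it means that almost all polytopes have digonal sections. It would be interesting to find the growth of the number of polytopes without such sections, or of those that are lattices. Proposition~\ref{prop:first} applies to these classes, but we do not expect it to be sharp for them.

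Finally, we have only bounded the number of sparse groups from below, and its exact growth remains to be found. Our error term is also too large to decide whether almost all polytopes of rank $n\geq5$ have trivial automorphism group. Indeed, the trivial extensions, each of which has a symmetry, already attain \eqref{eq:main}.

\begin{thebibliography}{99}

\bibitem{BPR} H. Baik, B. Petri and J. Raimbault, \emph{Subgroup growth of right-angled Artin and Coxeter groups}, J. London Math. Soc. \textbf{101} (2020), 556--588.

\bibitem{BCSV} K. Ber\v{c}i\v{c}, G. Cunningham, A. D. Santamar\'ia-Galvis and J. Vidali, \emph{Maniplexes as a foundation for cross-linked databases of symmetric objects}, arXiv:2606.27987.

\bibitem{Boc} G. Boccara, \emph{Nombre de repr\'esentations d'une permutation comme produit de deux cycles de longueurs donn\'ees}, Discrete Math. \textbf{29} (1980), 105--134.

\bibitem{CPS} P. Cameron, T. Prellberg and D. Stark, \emph{Asymptotics for incidence matrix classes}, Electron. J. Combin. \textbf{13} (2006), R85; arXiv:math/0510155.

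\bibitem{CP} G. Chapuy and G. Perarnau, \emph{On the number of coloured triangulations of $d$-manifolds}, Discrete Comput. Geom. \textbf{65} (2021), 601--617.

\bibitem{CMMPT} G. Cunningham, E. Moch\'an, A. Montero, P. Poto\v{c}nik and M. Toledo, \emph{Unfaithful rotary $4$-maniplexes}, arXiv:2612.25478.

\bibitem{GH} J. Garza-Vargas and I. Hubard, \emph{Polytopality of maniplexes}, Discrete Math. \textbf{341} (2018), 2068--2079.

\bibitem{H1} M. I. Hartley, \emph{All polytopes are quotients, and isomorphic polytopes are quotients by conjugate subgroups}, Discrete Comput. Geom. \textbf{21} (1999), 289--298.

\bibitem{H2} M. I. Hartley, \emph{More on quotient polytopes}, Aequationes Math. \textbf{57} (1999), 108--120.

\bibitem{H3} M. I. Hartley, \emph{An atlas of small regular abstract polytopes}, Period. Math. Hungar. \textbf{53} (2006), 149--156.

\bibitem{HT} I. Hubard and M. Toledo, \emph{Sparse groups need not be semisparse}, arXiv:2308.09054.

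\bibitem{Lv} Z. Lv, E. Gy\H{o}ri, Z. He, N. Salia, C. Tompkins and X. Zhu, \emph{The maximum number of copies of an even cycle in a planar graph}, arXiv:2205.15810.

\bibitem{MS} P. McMullen and E. Schulte, \emph{Abstract regular polytopes}, Encyclopedia of Mathematics and its Applications, vol. 92, Cambridge University Press, 2002.

\bibitem{Rob} H. E. Robbins, \emph{A theorem on graphs, with an application to a problem of traffic control}, Amer. Math. Monthly \textbf{46} (1939), 281--283.

\end{thebibliography}

\end{document}
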